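\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,mathtools,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DLA}{\textsc{dla}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}

\title[\DLA{}: a short proof of linear boundary growth]
{Diffusion-limited aggregation:\\ a short proof of linear boundary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dembo and Junge showed that the edge boundary of Diffusion-Limited
Aggregation (\DLA{}) on $\Z^d$, $d\ge2$, is of the same order as the
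number of particles. We prove their theorem from the strong Markov
property and the law of large numbers for independent coin tosses,
with no potential theory. The same argument recovers their shape
exclusion theorem and sharpens their local boundary estimate. It also
applies to Euclidean \DLA{}, where it extends their exclusion of
optimally packed shapes from the plane to all dimensions $d\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

In the Diffusion-Limited Aggregation (\DLA{}) model of Witten and Sander
\cite{WS81}, a cluster grows by capturing random walkers that are
released one at a time from infinity. Simulated clusters are sparse and
highly branched, but little of this picture has been proved (see
Section~\ref{sec:past}). Recently Dembo and Junge \cite{DJ26} showed that
the boundary of the lattice cluster is comparable to its volume, by means
of an energy built from derivatives of the Green function.

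Our purpose is to give an elementary proof of their result, stated here
as Theorem~\ref{thm:boundary}. With little extra work we also obtain
their other lattice results, Corollary~\ref{cor:shapes} and
Theorem~\ref{thm:vacancies}. Theorem~\ref{thm:euclid} and
Corollary~\ref{cor:euclid} carry the argument over to aggregates of balls
in $\R^d$.

\subsection{Lattice \DLA{}}
Fix $d\ge2$. Given a finite nonempty connected $A\subset\Z^d$, let
$\partial A$ be the set of sites outside $A$ with a neighbor in $A$. Let
$\tau_A$ be the first time at which simple random walk $(S_j)$ is in
$A\cup\partial A$, and put
\begin{equation}\label{eq:mu}
 \mu_A(y)\coloneqq\lim_{|z|\to\infty}
 \PP_z(S_{\tau_A}=y\mid\tau_A<\infty).
\end{equation}
The limit exists and is a probability measure on $\partial A$
\cite[Propositions~6.5.4 and~6.6.1]{LL10}. Lattice \DLA{} is the Markov
chain with $A_1=\{0\}$ and $A_{n+1}=A_n\cup\{X_{n+1}\}$, where $X_{n+1}$
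has conditional law $\mu_{A_n}$. We write $A_\infty=\bigcup_nA_n$, and
$\partial_eA$ for the set of nearest-neighbor edges with exactly one
endpoint in $A$.

\begin{theorem}[{\cite[Theorem~1.1]{DJ26}}]\label{thm:boundary}
Let $d\ge2$. There is a constant $b_d>0$ for which
\[
 \liminf_{n\to\infty}\frac{|\partial_eA_n|}{n}\ge b_d
 \qquad\text{almost surely}.
\]
\end{theorem}

Our proof finds order $n$ vacant sites within bounded distance of $A_n$.
These vacancies also prevent the aggregate from fitting into a region of
volume $n$.

\begin{corollary}[{\cite[Corollary~1.2]{DJ26}}]\label{cor:shapes}
Let $d\ge2$. There is $\alpha=\alpha(d)>0$ such that, with probability
one, all compact sets $R\subset\R^d$ of unit volume satisfy
\[
 \liminf_{n\to\infty}\frac{|A_n\setminus n^{1/d}R|}{n}\ge\alpha.
\]
\end{corollary}

The next theorem describes the final aggregate inside a fixed window.

\begin{theorem}\label{thm:vacancies}
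Let $d\ge2$. There are $\alpha,\gamma>0$, depending only on $d$, with the
following properties.

\noindent\textup{(a)} If $B$ is a lattice cube of side at least
$1/\alpha$, then
\[
 \PP\bigl(|B\setminus A_\infty|\le\alpha|B|\bigr)\le e^{-\alpha|B|}.
\]
\noindent\textup{(b)} If $B\subset\Z^d$ is any finite set and $u>0$, then
\begin{equation}\label{eq:local}
 \PP\bigl(|B\cap A_\infty|\ge u,\quad
 |\partial_e(B\cap A_\infty)|\le\gamma|B\cap A_\infty|\bigr)
 \le e^{-\gamma u}.
\end{equation}
\end{theorem}

Part (a) is \cite[Theorem~1.3(a)]{DJ26}. Taking $u=\rho|B|$ in part (b)
improves \cite[Theorem~1.3(b)]{DJ26}, which has the bound
$e^{-\gamma\rho^2|B|}$ and requires $B$ to be a large cube.

\subsection{Euclidean \DLA{}}
Call $C\subset\R^d$ \emph{$2$-separated} if the open unit balls around
its points are disjoint. For such a set, finite and nonempty, let
$\mathcal O_C=\bigcup_{a\in C}\overline B(a,2)$ and let $\tau_C$ be the
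hitting time of $\mathcal O_C$ by Brownian motion $W$. The limit
\begin{equation}\label{eq:muC}
 \mu_C(E)\coloneqq\lim_{|z|\to\infty}
 \PP_z(W(\tau_C)\in E\mid\tau_C<\infty)
\end{equation}
exists for each Borel set $E$ and defines a probability measure on
$\partial\mathcal O_C$ \cite[Theorem~3.46]{MP10}. Euclidean \DLA{} has
$C_1=\{0\}$, and $C_{n+1}$ is $C_n$ together with a point drawn from
$\mu_{C_n}$.

Our Euclidean result says that the aggregate leaves room for order $n$
extra balls. Partition $\R^d$ into the cubes $8v+[0,8)^d$, $v\in\Z^d$.
Let $V(C_n)$ consist of the midpoints $x$ of those cubes that meet $C_n$
and for which the open ball $B(x,2)$ contains no point of $C_n$.

\begin{theorem}\label{thm:euclid}
Let $d\ge2$. There is a constant $b'_d>0$ for which
\[
 \liminf_{n\to\infty}\frac{|V(C_n)|}{n}\ge b'_d
 \qquad\text{almost surely}.
\]
\end{theorem}

Write $\omega_d$ for the volume of the unit ball and $\Delta_d$ for the
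largest density of a sphere packing in $\R^d$. An optimal packing of $n$
unit balls then takes up volume about $\omega_dn/\Delta_d$.

\begin{corollary}\label{cor:euclid}
Let $d\ge2$. There is $\alpha=\alpha(d)>0$ such that, with probability
one, all compact sets $R\subset\R^d$ of unit volume satisfy
\[
 \liminf_{n\to\infty}
 \frac{|C_n\setminus(\omega_dn/\Delta_d)^{1/d}R|}{n}\ge\alpha.
\]
\end{corollary}

The case $d=2$ is \cite[Corollary~1.5]{DJ26}, and the cases
$d\in\{3,8,24\}$ were predicted there. Our proof needs no information
about optimal packings.

\subsection{Past results}\label{sec:past}
Kesten \cite{Kes87,Kes90} obtained upper bounds on the radius of the
aggregate. Benjamini and Yadin \cite{BY08} showed that \DLA{} on a
cylinder with a vertex-transitive base has density at most $2/3$.

The only earlier proof of Theorem~\ref{thm:boundary} that we know is that
of Dembo and Junge \cite{DJ26}. They take a kernel made of second
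differences of the Green function or potential kernel, whose translates
have mean zero under harmonic measure. Its decay comes from Green
function asymptotics and a gradient estimate, and Fourier analysis bounds
the associated energy by $|\partial_eA_n|$. The maximum principle and
submartingale concentration then give the lower bound. None of these
steps is needed below.

The closest precedent for our method is the thesis of Eberz-Wagner
\cite{EW99}. She proved that the number of holes in planar \DLA{} tends
to infinity, by inserting short loops into the paths of several walkers
and tracking the effect on later particles. We borrow the idea that a
local detour of bounded cost can force a vacancy, which is akin to the
finite energy property in percolation \cite{NS81}. A use of the strong
Markov property similar to ours appears in the proof of
\cite[Theorem~1.4]{DJ26}, an estimate on near contacts in Euclidean
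\DLA{} that we neither use nor reprove.

\subsection{Further questions}
The vacancies that we find may be enclosed by the aggregate. Our argument
therefore leaves open the conjecture of \cite{DJ26} that the external
boundary alone grows linearly. It also leaves open their conjecture that
Corollary~\ref{cor:shapes} holds with $\alpha=1$, for which one would
presumably have to work on many scales.

\subsection{Organization}
Section~\ref{sec:ideas} explains the method. The whole proof of
Theorem~\ref{thm:boundary} is in Sections~\ref{sec:boundary}
and~\ref{sec:lemmas}, and the later sections are applications.
Section~\ref{sec:vacancies} treats Theorem~\ref{thm:vacancies},
Section~\ref{sec:euclid} treats Theorem~\ref{thm:euclid}, and
Section~\ref{sec:shapes} derives the two corollaries together.

\section{Proof Ideas}\label{sec:ideas}

\subsection{Lattice \DLA{}}
Cut $\Z^d$ into cubes of side $3$. The midpoint of a cube can receive a
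particle only if the shell around it already contains an occupied site.
But a walker must enter the shell before it reaches the midpoint, and it
then has a fixed chance of running along the shell toward that occupied
site and sticking on the way (Figure~\ref{fig:detour}). So each particle
that lands in the cube misses the midpoint with probability at least some
$p>0$. At most $3^d$ particles ever land there, and hence the midpoint
stays vacant with probability at least $p^{3^d}$.

To make different cubes independent, we let a stack of $p$-coins for each
cube force the misses. Extracting a coin from a uniform lower bound is
the splitting device of \cite{AN78,Num78}, and stacks of instructions are
familiar from \cite{DF91}. Since the lower bound holds for every
aggregate, we never have to ask how one detour affects later walkers.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
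 \fill[black!8] (-1.5,-1.5) rectangle (1.5,1.5);
 \fill[white] (-.5,-.5) rectangle (.5,.5);
 \fill[black!55] (-3.5,-.5) rectangle (-.5,.5);
 \foreach \t in {-1.5,-.5,.5,1.5}{
   \draw[black!50] (\t,-1.5)--(\t,1.5);
   \draw[black!50] (-1.5,\t)--(1.5,\t);}
 \draw[->,very thick,red!70!black] (3,0)--(1,0)--(1,1)--(-1,1);
 \node at (0,0) {$x$};
 \node[white] at (-1,0) {$a$};
\end{tikzpicture}
\caption{A walker heading along the shell toward the occupied site $a$
sticks in the shell, and so misses the midpoint $x$.}
\label{fig:detour}
\end{figure}

\subsection{Euclidean \DLA{}}
The midpoint becomes a ball of radius $2$ and the shell becomes an
annulus around it. If no center ever lands in the ball, one more unit
ball can be inserted there. A packing that admits order $n$ such
insertions cannot be close to optimal.

\section{Counting Vacant Midpoints: Proof of
Theorem~\ref{thm:boundary}}\label{sec:boundary}

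We deduce the theorem from two lemmas, which are proved in
Section~\ref{sec:lemmas}. A \emph{tile} is a set $3v+\{0,1,2\}^d$ with
$v\in\Z^d$, and its \emph{midpoint} is $3v+(1,\dots,1)$. The tiles
partition $\Z^d$, and the origin is not a midpoint. Put
\[
 N\coloneqq3^d,\qquad p\coloneqq(2d)^{-N},\qquad q\coloneqq p^N.
\]

\begin{lemma}\label{lem:detour}
If $A$ is finite, nonempty and connected, and $Q$ is a tile with midpoint
$x$, then
\[
 \mu_A(Q\setminus\{x\})\ge p\,\mu_A(Q).
\]
\end{lemma}

This is the only property of harmonic measure that we use. It leads to
the following coupling.

\begin{lemma}\label{lem:coins}
Let $\cT$ be a nonrandom family of tiles. List the tiles of $\cT$ that
meet $A_\infty$ as $Q_1,Q_2,\dots$, in the order in which the aggregate
reaches them. One can construct $(A_n)$ together with independent
Bernoulli$(q)$ variables $(\eta_i)_{i\ge1}$ so that every $Q_i$ with
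$\eta_i=1$ has its midpoint outside $A_\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $V(A_n)$ be the set of midpoints that are not in $A_n$ but whose
tiles meet $A_n$. Each such tile is connected and has both an occupied
and a vacant site, so it contains both endpoints of an edge of
$\partial_eA_n$. Apply Lemma~\ref{lem:coins} to the family of all tiles.
Since $A_n$ meets at least $n/N$ tiles, it meets
$Q_1,\dots,Q_{\lceil n/N\rceil}$. Therefore
\begin{equation}\label{eq:count}
 |\partial_eA_n|\ge|V(A_n)|\ge\eta_1+\dots+\eta_{\lceil n/N\rceil}.
\end{equation}
The strong law of large numbers gives the theorem with $b_d=q/N$.
\end{proof}

\begin{remark}
We have made no effort to optimize $b_d$. Our value is tiny, and the
energy method of \cite{DJ26} is the better one for numerical bounds.
\end{remark}

\section{Proofs of the two lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
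The shell $\Sigma\coloneqq Q\setminus\{x\}$ contains all neighbors of
$x$, and it is connected because $d\ge2$. If $\mu_A(x)=0$ there is
nothing to prove. Otherwise $x\in\partial A$, so $\Sigma$ contains a site
$a\in A$. For each site of $\Sigma$, fix a path in $\Sigma$ from that
site to $a$ with fewer than $N$ steps.

Start the walk at $z\notin Q\cup A\cup\partial A$ and let $\sigma$ be its
first time in $Q$. On the event $E\coloneqq\{\sigma<\infty,\
\sigma\le\tau_A\}$ we have $S_\sigma\in\Sigma$. By the strong Markov
property, given $E$ the walk next follows the chosen path from $S_\sigma$
to $a$ with probability at least $p$. If it does, then $\tau_A$ lies
between $\sigma$ and the time of arrival at $a$, so
$S_{\tau_A}\in\Sigma$. Since a walk can stop in $Q$ only if $E$ occurs,
\[
 \PP_z(\tau_A<\infty,\ S_{\tau_A}\in\Sigma)\ge p\,\PP_z(E)
 \ge p\,\PP_z(\tau_A<\infty,\ S_{\tau_A}\in Q).
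\]
Divide by $\PP_z(\tau_A<\infty)$ and let $|z|\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coins}]
Take independent Bernoulli$(p)$ coins $\xi_{i,j}$, for $i\ge1$ and
$0\le j<N$. The products $\eta_i\coloneqq\prod_j\xi_{i,j}$ are
independent Bernoulli$(q)$ variables. Start from $A_1=\{0\}$ with all
coins hidden. Given $A_n=A$, generate $X_{n+1}$ as follows, using fresh
randomness for everything other than the coins.
\begin{enumerate}
\item Choose a tile $Q$ with probability $\mu_A(Q)$, and let $x$ be its
midpoint. If $Q\notin\cT$ or $x\in A$, draw $X_{n+1}$ from
$\mu_A(\,\cdot\mid Q)$ and skip step (2).
\item Let $i$ be the position of $Q$ in the list, which is the first
unused position if $A\cap Q=\varnothing$. Let $j=|A\cap Q|<N$, and reveal
$\xi_{i,j}$. If $\xi_{i,j}=0$, set $X_{n+1}=x$ with probability
\[
 r\coloneqq\frac{\mu_A(x)}{(1-p)\,\mu_A(Q)}.
\]
In all remaining cases, draw $X_{n+1}$ from
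$\mu_A(\,\cdot\mid Q\setminus\{x\})$.
\end{enumerate}
Step (2) makes sense because Lemma~\ref{lem:detour} gives $r\le1$ and
$\mu_A(Q\setminus\{x\})>0$.

The pair $(i,j)$ is determined by what has been revealed so far. It has
not been used before, since the occupancy of a tile increases whenever
the tile is chosen. So, given the revealed history and the choice of $Q$,
the coin $\xi_{i,j}$ is still Bernoulli$(p)$, and $X_{n+1}=x$ with
probability $(1-p)r=\mu_A(x\mid Q)$. Thus $X_{n+1}$ has conditional law
$\mu_A(\,\cdot\mid Q)$ in both steps. Averaging over $Q$ gives $\mu_A$,
so $(A_n)$ is lattice \DLA{}.

Finally, the midpoint of $Q_i$ is initially vacant, and it can be filled
only when some $\xi_{i,j}$ equals $0$. This never happens if $\eta_i=1$.
\end{proof}

\section{The Aggregate in a Window: Proof of
Theorem~\ref{thm:vacancies}}\label{sec:vacancies}

We begin with part (b), from which part (a) follows. Put
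$U\coloneqq B\cap A_\infty$.

\smallskip\noindent(b). Let $\gamma\coloneqq q/(4N)$. Apply
Lemma~\ref{lem:coins} to the family $\cT$ of tiles contained in $B$, and
write $H_k\coloneqq\eta_1+\dots+\eta_k$. Suppose that $U$ meets exactly
$k$ tiles, of which $\ell$ belong to $\cT$. The latter are
$Q_1,\dots,Q_\ell$, and at least $H_\ell$ of them have their midpoint
outside $U$. Each of the other $k-\ell$ tiles has a site outside $B$, and
hence outside $U$. A tile that meets both $U$ and its complement contains
an edge of $\partial_eU$, so
\[
 |\partial_eU|\ge H_\ell+(k-\ell)\ge H_k.
\]
Also $|U|\le Nk$. On the event in \eqref{eq:local}, there is therefore
some $k\ge u/N$ with $H_k\le\gamma Nk=qk/4$. For this $k$,
\[
 Z_k\coloneqq\exp(qk/2-H_k)\ge e^{qk/4}\ge e^{\gamma u}.
\]
Since $\EE e^{-\eta_1}\le1-q/2\le e^{-q/2}$, the sequence $(Z_k)$ is a
positive supermartingale with $Z_0=1$. The maximal inequality gives
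$\PP(\sup_kZ_k\ge e^{\gamma u})\le e^{-\gamma u}$, which proves
\eqref{eq:local}.

\smallskip\noindent(a). Let $\alpha\coloneqq\gamma/(8d)$ and let $B$ be a
cube of side $m\ge1/\alpha$. Suppose that $|B\setminus U|\le\alpha|B|$,
so that $|U|\ge|B|/2$. An edge of $\partial_eU$ either leaves $B$ or has
an endpoint in $B\setminus U$. Hence
\[
 |\partial_eU|\le2dm^{d-1}+2d\alpha|B|\le4d\alpha|B|\le\gamma|U|.
\]
By part (b) with $u=|B|/2$, this has probability at most
$e^{-\gamma|B|/2}\le e^{-\alpha|B|}$.\qed

\section{Room for Extra Balls: Proof of
Theorem~\ref{thm:euclid}}\label{sec:euclid}

In this section the tiles are the cubes $8v+[0,8)^d$, and the constants
$N,p,q$ take new values. The \emph{core} of a tile with midpoint $x$ is
the open ball $B(x,2)$. No core contains the origin. By comparing
volumes, a tile holds at most $N\coloneqq\lfloor10^d/\omega_d\rfloor$
points of a $2$-separated set. The counterpart of Lemma~\ref{lem:detour}
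is as follows.

\begin{lemma}\label{lem:annulus}
There is $p=p(d)\in(0,1)$ with the following property. If $C$ is finite,
nonempty and $2$-separated, and $Q$ is a tile whose core $K$ contains no
point of $C$, then $\mu_C(Q\setminus K)\ge p\,\mu_C(Q)$.
\end{lemma}

\begin{proof}
We may assume that $\mu_C(K)>0$. Let $x$ be the midpoint of $Q$. Since
$K$ meets $\mathcal O_C$ but not $C$, some $a\in C$ has $2\le|a-x|<4$.
The point $a'\coloneqq x+3(a-x)/|a-x|$ is within distance $1$ of $a$.
Hence the ball $F\coloneqq\overline B(a',1/2)$ lies in $\mathcal O_C$. It
also lies in the annulus
\[
 \Sigma\coloneqq\{y:2<|y-x|<4\}\subset Q\setminus K.
\]
The probability that Brownian motion hits $F$ before leaving $\Sigma$ is
a continuous function of the starting point in $\Sigma$. It is positive,
because $\Sigma$ is open and connected for $d\ge2$. Its minimum $c$ over
the sphere $\partial B(x,3)$ is thus positive, and by symmetry $c$
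depends only on $d$.

Start the motion at $z\notin Q\cup\mathcal O_C$ and let $\sigma$ be the
hitting time of $\partial B(x,3)$. The motion can stop in $K$ only if
$\sigma<\tau_C$. If $\sigma<\tau_C$ and the motion then hits $F$ before
leaving $\Sigma$, it stops in $\Sigma$. By the strong Markov property,
\[
 \PP_z(\tau_C<\infty,\ W(\tau_C)\in\Sigma)\ge c\,\PP_z(\sigma<\tau_C)
 \ge c\,\PP_z(\tau_C<\infty,\ W(\tau_C)\in K).
\]
Now \eqref{eq:muC} gives $\mu_C(Q\setminus K)\ge c\,\mu_C(K)$, which is
the claim with $p=c/(1+c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Run the construction of Lemma~\ref{lem:coins} on all tiles, with cores in
place of midpoints. That is, given $C_n=C$, choose a tile $Q$ with
probability $\mu_C(Q)$. If its core $K$ meets $C$, draw the new point
from $\mu_C(\,\cdot\mid Q)$. Otherwise reveal $\xi_{i,j}$, where $i$ is
the position of $Q$ in order of arrival and $j=|C\cap Q|$. Here $j<N$,
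since $Q$ has room for another point. If $\xi_{i,j}=0$, draw from
$\mu_C(\,\cdot\mid K)$ with probability $\mu_C(K)/((1-p)\mu_C(Q))$, which
is at most $1$ by Lemma~\ref{lem:annulus}. In all remaining cases, draw
from $\mu_C(\,\cdot\mid Q\setminus K)$.

As before, no coin is revealed twice, so the new point has conditional
law $\mu_C$. The core of the $i$th tile stays empty if
$\eta_i=\prod_j\xi_{i,j}=1$. Since $C_n$ meets at least $n/N$ tiles,
\[
 |V(C_n)|\ge\eta_1+\dots+\eta_{\lceil n/N\rceil}.
\]
The $\eta_i$ are independent Bernoulli$(q)$ variables with $q=p^N$, so
the strong law gives the theorem with $b'_d=q/N$.
\end{proof}

\section{Filling the Vacancies: Proof of Corollaries~\ref{cor:shapes}
and~\ref{cor:euclid}}\label{sec:shapes}

In the lattice case, put $D_n=A_n$, $\lambda=1$ and $b=b_d$, and call a
set \emph{admissible} if it is contained in $\Z^d$. In the Euclidean
case, put $D_n=C_n$, $\lambda=\Delta_d/\omega_d$ and $b=b'_d$, and call a
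set admissible if it is $2$-separated. In both cases $D_n$ and $V(D_n)$
are disjoint and their union is admissible. By \eqref{eq:count} and
Theorem~\ref{thm:euclid}, we have $\liminf_n|V(D_n)|/n\ge b$ almost
surely. The rest of the proof is deterministic on this event.

A half-open cube of integer side $L$ holds at most $\lambda(L+2)^d$
points of an admissible set. This is clear on the lattice. In $\R^d$,
repeating $k$ such points with period $L+2$ in each coordinate gives a
packing of density $k\omega_d/(L+2)^d$, which is at most $\Delta_d$.

Let $R$ be compact of unit volume, and put
\[
 t_n\coloneqq(n/\lambda)^{1/d},\qquad m_n\coloneqq|D_n\setminus t_nR|.
\]
From $D_n\cup V(D_n)$ delete the $m_n$ points of $D_n\setminus t_nR$, and
also the at most $m_n$ points of $V(D_n)$ that share a tile with one of
them. The remaining set $Y_n$ is admissible, and
\[
 |Y_n|\ge n+|V(D_n)|-2m_n.
\]

Every point of $Y_n$ is in a tile that meets $t_nR$, and so is within
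distance $8\sqrt d$ of $t_nR$. Partition $\R^d$ into half-open cubes of
side $L$. The cubes that meet $Y_n$ lie within distance $(L+8)\sqrt d$ of
$t_nR$. As $R$ is compact, the volume of its $\varepsilon$-neighborhood
tends to $1$ as $\varepsilon\downarrow0$. For fixed $L$, the number of
these cubes is therefore at most $(1+o(1))t_n^d/L^d$, whence
\[
 |Y_n|\le(1+o(1))(1+2/L)^d\,n.
\]
Compare the two bounds on $|Y_n|$, and let first $n$ and then $L$ tend to
infinity. This yields $\liminf_nm_n/n\ge b/2$, so both corollaries hold
with $\alpha=b/2$.\qed

\end{document}
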